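\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Central families and centers of graded fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a $G$-extension of a fusion category $\D$. By a theorem of Gelaki,
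Naidu, and Nikshych, the relative center $\Z_\D(\C)$ is a braided $G$-crossed
category whose equivariantization is $\Z(\C)$. We give a short elementary proof.
We pass to a category of $G$-indexed families of objects, on which $G$ acts
strictly by translating the index and for which the theorem follows from the
definitions. One explicit formula then identifies this category with
$\Z_\D(\C)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $0$, and all
categories and functors are $k$-linear. Our reference for the terminology of
fusion categories is \cite{EGNO}.

Fix a finite group $G$ with identity $e$ and a faithfully graded fusion category
\[
\C=\bigoplus_{g\in G}\,\C_g,\qquad \D:=\C_e .
\]
Thus $\C_g\ot\C_h\subset\C_{gh}$ and no $\C_g$ is zero. Gelaki, Naidu, and
Nikshych \cite[Theorems 3.3 and 3.5]{GNN} proved that the relative center
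$\Z_\D(\C)$ is canonically a braided $G$-crossed category, and that
\[
\Z_\D(\C)^G\cong\Z(\C)
\]
as braided fusion categories.

The difficulty is that $G$ does not act on $\C$, so the action on $\Z_\D(\C)$
must be constructed along with its coherence data. In \cite{GNN} the components
of $\C$ are realized as categories of modules over algebras, and the action comes
from two identifications of the components of $\Z_\D(\C)$ with categories of
bimodule functors; see also \cite{ENO2}. The constraints of the action then have
to be extracted and the axioms checked. Turaev and Virelizier \cite{TV} work with
pivotal categories. They define the action by splitting idempotents, and verify
the axioms by graphical calculus. Bernaschini, Galindo, and Mombelli \cite{BGM}
use a coherence theorem for group actions on $2$-categories, applied to the
$2$-category of $\D$-module categories. The relative center can also be described
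as a de-equivariantization of $\Z(\C)$ \cite{GJS}, which is braided $G$-crossed
by a theorem of Kirillov and M\"uger (see \cite{DGNO}), or as the full center of
an algebra in a monoidal $2$-category \cite{X}.

The purpose of this note is to prove the theorem (Theorems~\ref{crossed theorem}
and~\ref{main theorem}) directly from the definitions, with no coherence data to
check. We consider families $(Y_a)_{a\in G}$ of objects of $\C$ with
multiplicative maps
\[
X\ot Y_a\to Y_{ga}\ot X,\qquad X\in\C_g .
\]
The group acts strictly on such families by translating the index. The axioms of
a crossed braiding restate the definitions, and the equivariant families are the
constant ones, that is, the objects of $\Z(\C)$. It remains to show that each
object of $\Z_\D(\C)$ is the member $Y_e$ of an essentially unique family. This
is done by formula \eqref{s}, whose main property comes from canceling a split
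monomorphism against its left inverse. The argument needs no theory of module
categories, no $2$-categorical coherence, no de-equivariantization, and no
pivotal structure or dimensions.

The ingredients have precedents. Up to conventions, the category of families is
the crossed center of \cite[Section 6]{BGM} for the $2$-category with objects
$a\in G$ and morphism categories $\C_{ba^{-1}}$. This $2$-category is an analogue
of the smash product of \cite{CM}. The idempotent we split is that of \cite{TV},
with an arbitrary retraction in place of a normalized evaluation map. Its
prototype is the Miyashita action $y\mapsto\sum_n x_n\,y\,x_n'$, where
$\sum_n x_nx_n'=1$, on the centralizer of the trivial component of a strongly
graded ring (see \cite{OL}). Proposition~\ref{evaluation} is a relative of the
fact that an indecomposable multi-fusion category has the same center as each of
its diagonal components \cite[Theorem 2.5.1]{KZ}. What we add is the use of these
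ideas together. Building the whole family at once lets a single identity
(Lemma~\ref{key lemma}) replace the separate constructions of the action, its
constraints, and the crossed braiding.

Section~\ref{prelim} fixes notation and recalls the definitions. The proof
occupies Sections~\ref{families}--\ref{equivariant}. In Section~\ref{comparison},
which is not needed for the proof, we confirm that the crossed structure obtained
is the one defined in \cite{GNN}.

\section{Preliminaries}
\label{prelim}

By Mac Lane's theorem we may take $\C$ to be strict. Juxtaposition denotes the
tensor product, so that $XY=X\ot Y$ and $Xf=\id_X\ot f$. Composition is always
written $\circ$ and is performed after juxtaposition. Identity factors are
omitted from the labels of displayed arrows.

\subsection{The relative center}

An object of $\Z_\D(\C)$ is an object $Y$ of $\C$ with a \emph{central
structure}, that is, isomorphisms $\gamma_V:VY\to YV$, natural in $V\in\D$, such
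that
\begin{equation}
\label{central}
\gamma_{VV'}=\gamma_VV'\circ V\gamma_{V'} .
\end{equation}
This forces $\gamma_\be=\id$. Morphisms are the morphisms of $\C$ that commute
with the central structures. The product of $(Y,\gamma)$ and $(Y',\gamma')$ is
$YY'$ with the central structure $Y\gamma'_V\circ\gamma_VY'$. The category
$\Z_\D(\C)$ is graded by the degree of the underlying object.

Letting $V$ range over all of $\C$ gives the center $\Z(\C)$, with braiding
$\gamma'_Y:YY'\to Y'Y$. By additivity it is enough in that case to specify
$\gamma_V$ for homogeneous $V$.

The dual of a fusion category with respect to an indecomposable module category
is a fusion category \cite{ENO1}. This applies to $\Z_\D(\C)$ and $\Z(\C)$, the
duals of $\D\boxtimes\C^{\mathrm{rev}}$ and $\C\boxtimes\C^{\mathrm{rev}}$ with
respect to $\C$. We need this fact only to justify the word ``fusion'' in the
statements.

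\subsection{Braided $G$-crossed categories and equivariantization}
\label{crossed}

The following notion is due to Turaev \cite{Tu}. A \emph{braided $G$-crossed
category} is a graded monoidal category $\A=\bigoplus_g\A_g$ with an action
$g\mapsto T_g$ of $G$ by tensor autoequivalences, such that
$T_h(\A_g)\subset\A_{hgh^{-1}}$, and with natural isomorphisms
\[
c_{Y,Z}:YZ\to T_g(Z)Y,\qquad Y\in\A_g,\ Z\in\A,
\]
subject to three axioms. Suppose that $\A$ and the action are \emph{strict}: the
$T_g$ are strict tensor functors, $T_e=\id$, $T_gT_h=T_{gh}$, and all constraints
are identities. Then the axioms read, for $Y\in\A_g$, $Y'\in\A_h$, and
$Z,Z'\in\A$,
\begin{enumerate}
\item[(a)] $T_h(c_{Y,Z})=c_{T_h(Y),T_h(Z)}$,
\item[(b)] $c_{Y,ZZ'}=T_g(Z)\,c_{Y,Z'}\circ c_{Y,Z}\,Z'$,
\item[(c)] $c_{YY',Z}=c_{Y,T_h(Z)}\,Y'\circ Y\,c_{Y',Z}$.
\end{enumerate}
In general the constraints are inserted in these equations and in the next one.

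The \emph{equivariantization} $\A^G$ consists of objects $Y\in\A$ with
isomorphisms $u_g:T_g(Y)\to Y$ such that
\begin{equation}
\label{u}
u_{gh}=u_g\circ T_g(u_h).
\end{equation}
Its morphisms are those commuting with the $u_g$, and equivariant structures are
multiplied by tensoring. It is braided as follows. If $Y=\bigoplus_gY^g$ with
$Y^g\in\A_g$, then the braiding of $(Y,u)$ with $(Z,v)$ is
\begin{equation}
\label{equivariant braiding}
\bigoplus_{g\in G}\,\bigl(v_gY^g\circ c_{Y^g,Z}\bigr):YZ\to ZY .
\end{equation}

\begin{remark}
\label{transport}
As usual, this structure can be transported along a graded tensor equivalence
$E:\A\to\B$. Conjugation by $E$ is a monoidal equivalence
$\Aut_\ot(\A)\to\Aut_\ot(\B)$, so it turns the action on $\A$ into an action on
$\B$ for which $E$ is equivariant. The crossed braiding of $E(Y)$ with $E(Z)$ is
defined to be $E(c_{Y,Z})$, and each axiom in $\B$ is the image of the same axiom
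in $\A$. Then $E$ is an equivalence of braided $G$-crossed categories, and so it
induces a braided equivalence $\A^G\to\B^G$.
\end{remark}

\section{The center of a graded fusion category via central families}

\subsection{Central families as a braided $G$-crossed category}
\label{families}

\begin{definition}
A \emph{central family} $(Y,\sigma)$ consists of objects $Y_a\in\C$, $a\in G$,
and morphisms
\[
\sigma^a_X:XY_a\to Y_{ga}X,\qquad a,g\in G,\ X\in\C_g,
\]
natural in $X$, such that $\sigma^a_\be=\id$ and
\begin{equation}
\label{mult}
\sigma^a_{XX'}=\sigma^{ha}_XX'\circ X\sigma^a_{X'},\qquad X\in\C_g,\ X'\in\C_h .
\end{equation}
A morphism $(Y,\sigma)\to(Z,\tau)$ is a collection of morphisms $f_a:Y_a\to Z_a$
with $f_{ga}X\circ\sigma^a_X=\tau^a_X\circ Xf_a$. We write $\F$ for the resulting
category.
\end{definition}

As for ordinary central structures, $\sigma^a_X$ is automatically invertible. Its
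inverse is
\[
Y_{ga}X\xrightarrow{\coev}XX^*Y_{ga}X\xrightarrow{\sigma^{ga}_{X^*}}XY_aX^*X
\xrightarrow{\ev}XY_a .
\]
Indeed, by \eqref{mult} the two composites with $\sigma^a_X$ contain
$\sigma^{ga}_{XX^*}$ and $\sigma^a_{X^*X}$, respectively. Naturality with respect
to $\coev$ and $\ev$ replaces these by $\sigma_\be=\id$, and a zigzag identity
remains.

Again as for the center, $\F$ is a strict monoidal category. The product of
$(Y,\sigma)$ and $(Z,\tau)$ is the family $(Y_aZ_a)_{a\in G}$ with the maps
\begin{equation}
\label{product}
Y_{ga}\tau^a_X\circ\sigma^a_XZ_a,\qquad X\in\C_g .
\end{equation}
Define
\begin{enumerate}
\item[(i)] $\F_g$ to consist of the families with $Y_a\in\C_{aga^{-1}}$ for all
$a$;
\item[(ii)] $T_h$ to be the translation of indices, which sends $Y_a$,
$\sigma^a$, $f_a$ to $Y_{ah}$, $\sigma^{ah}$, $f_{ah}$;
\item[(iii)] $c_{Y,Z}$, for $(Y,\sigma)\in\F_g$ and $(Z,\tau)\in\F$, to have the
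components
\[
(c_{Y,Z})_a:=\tau^a_{Y_a}:Y_aZ_a\to Z_{ag}Y_a .
\]
\end{enumerate}

\begin{proposition}
\label{F is crossed}
With these data $\F$ is a strict braided $G$-crossed category.
\end{proposition}

\begin{proof}
Given a family $Y$, let $Y^g_a$ be the component of $Y_a$ of degree $aga^{-1}$.
For $X\in\C_x$, the objects $XY^g_a$ and $Y^g_{xa}X$ are the components of degree
$xaga^{-1}$ of the source and the target of $\sigma^a_X$. Hence
$Y=\bigoplus_gY^g$ in $\F$, and (i) is a grading. Translation is a strict action
by strict tensor functors, and it takes $\F_g$ to $\F_{hgh^{-1}}$.

By \eqref{product} and \eqref{mult}, the condition that $c_{Y,Z}$ be a morphism
of families $YZ\to T_g(Z)Y$ is
\[
\tau^a_{Y_{xa}X}\circ\sigma^a_XZ_a=Z_{xag}\sigma^a_X\circ\tau^a_{XY_a},
\qquad X\in\C_x .
\]
This is the naturality of $\tau^a$ with respect to $\sigma^a_X$. The morphism
$c_{Y,Z}$ is invertible and natural in $Y$ because $\tau$ is, and it is natural
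in $Z$ by the definition of morphisms in $\F$. Both sides of axiom (a) have the
components $\tau^{ah}_{Y_{ah}}$. Axiom (b) is \eqref{product} for $X=Y_a$, and
axiom (c) is \eqref{mult} for $X=Y_a$, $X'=Y'_a$.
\end{proof}

\subsection{The relative center as the category of central families}
\label{extension}

Evaluation at the identity is a strict graded tensor functor
\[
E:\F\to\Z_\D(\C),\qquad (Y,\sigma)\mapsto(Y_e,\sigma^e|_\D).
\]
We construct a quasi-inverse. For each $a\in G$ choose a non-zero object
$P_a\in\C_a$ and put $Q_a:=P_a^*\in\C_{a^{-1}}$. The coevaluation is a non-zero
map out of the simple object $\be$, so it splits. We thus have morphisms
\[
\be\xrightarrow{i_a}P_aQ_a\xrightarrow{p_a}\be,\qquad p_a\circ i_a=\id_\be .
\]
For $a=e$ we take $P_e=Q_e=\be$ and $i_e=p_e=\id$.

Let $(Y,\gamma)\in\Z_\D(\C)$. If $X\in\C_g$ and $b=ga$, then $Q_bXP_a$ has degree
$e$ and can be moved past $Y$. Define $s^a_X$ to be the composition
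\begin{equation}
\label{s}
X\,P_aYQ_a\xrightarrow{i_b}P_b(Q_bXP_a)YQ_a
\xrightarrow{\gamma}P_bY(Q_bXP_a)Q_a\xrightarrow{p_a}P_bYQ_b\,X .
\end{equation}
It is natural in $X$ and in $(Y,\gamma)$.

\begin{lemma}
\label{key lemma}
For $X\in\C_g$ and $X'\in\C_h$ one has
$s^a_{XX'}=s^{ha}_XX'\circ Xs^a_{X'}$.
\end{lemma}

\begin{proof}
Put $b=ha$ and $d=gb$, and consider the objects
\[
V=Q_dXP_b,\qquad V'=Q_bX'P_a,\qquad W=Q_dXX'P_a
\]
of $\D$. On the right-hand side, $i_d$ inserts factors at the far left and $p_a$
deletes factors at the far right. So we may apply $i_d$ first and $p_a$ last.
Between them stands the following composition, tensored with $P_d$ on the left
and $Q_a$ on the right:
\[
WY\xrightarrow{i_b}VV'Y\xrightarrow{\gamma_{V'}}VYV'\xrightarrow{\gamma_V}YVV'
\xrightarrow{p_b}YW .
\]
By \eqref{central} the two middle arrows give $\gamma_{VV'}$. Since $\gamma$ is
natural and $p_b\circ i_b=\id$, the whole composition is $\gamma_W$. Together
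with $i_d$ and $p_a$ this is $s^a_{XX'}$.
\end{proof}

\begin{proposition}
\label{evaluation}
The functor $E:\F\to\Z_\D(\C)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $(Y,\gamma)\in\Z_\D(\C)$. By Lemma~\ref{key lemma}, $\pi_a:=s^a_\be$ is an
idempotent endomorphism of $P_aYQ_a$, and
$s^a_X\circ X\pi_a=s^a_X=\pi_{ga}X\circ s^a_X$ for $X\in\C_g$. Let $Y_a$ be its
image, so that $\pi_a=j_a\circ r_a$ with $r_a\circ j_a=\id_{Y_a}$, and put
\begin{equation}
\label{sigma}
\sigma^a_X:=r_{ga}X\circ s^a_X\circ Xj_a:XY_a\to Y_{ga}X .
\end{equation}
Then $\sigma^a_\be=\id$. Equation \eqref{mult} follows from the lemma, because
the idempotent $\pi_{ha}$ that appears between the two factors is absorbed. So we
have a central family $S(Y,\gamma)$. For a morphism $f$ of $\Z_\D(\C)$ the maps
$P_afQ_a$ commute with $s$, hence restrict to the images of the $\pi_a$. This
makes $S$ a functor. Since $s^e_V=\gamma_V$ for $V\in\D$, we may take $Y_e=Y$,
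and then $ES=\id$.

Conversely, let $(Y,\sigma)$ be a central family, and let $s$ be given by
\eqref{s} for $E(Y,\sigma)$. Define
\begin{align*}
j_a&:=P_a\sigma^a_{Q_a}\circ i_aY_a:Y_a\to P_aY_eQ_a,\\
r_a&:=Y_ap_a\circ\sigma^e_{P_a}Q_a:P_aY_eQ_a\to Y_a .
\end{align*}
By \eqref{mult} and naturality,
$r_a\circ j_a=Y_ap_a\circ\sigma^a_{P_aQ_a}\circ i_aY_a=\id$. Also by
\eqref{mult}, the middle arrow of \eqref{s} is given by
\[
\sigma^e_{Q_bXP_a}=\sigma^b_{Q_b}XP_a\circ Q_b\sigma^a_XP_a\circ
Q_bX\sigma^e_{P_a}.
\]
Applying $p_a$ directly after $\sigma^e_{P_a}$, and $i_b$ directly before
$\sigma^b_{Q_b}$, we get
\[
s^a_X=j_bX\circ\sigma^a_X\circ Xr_a .
\]
Thus $j_a$ and $r_a$ split the idempotent $s^a_\be$, and for this splitting
\eqref{sigma} returns the original $\sigma$. Images of idempotents are unique up
to a canonical isomorphism, and $j_a$, $r_a$ are natural in $(Y,\sigma)$.
Therefore $SE\cong\id$.
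\end{proof}

Propositions~\ref{F is crossed} and~\ref{evaluation} and Remark~\ref{transport}
give the first part of the theorem.

\begin{theorem}[{\cite[Theorem 3.3]{GNN}}]
\label{crossed theorem}
Let $\C$ be a fusion category faithfully graded by a finite group $G$, with
trivial component $\D$. Then $\Z_\D(\C)$ carries a canonical braided $G$-crossed
structure, namely the one transported from $\F$ along $E$.
\end{theorem}

The structure is canonical because neither $\F$ nor $E$ involves a choice.
Explicitly, $T_g(Y)$ is the image of the idempotent $s^g_\be$ on $P_gYQ_g$, and
the crossed braiding of an object $X$ of degree $g$ with $Y$ is
$r_gX\circ s^e_X$.

\subsection{The center as the category of equivariant families}
\label{equivariant}

\begin{theorem}[{\cite[Theorem 3.5]{GNN}}]
\label{main theorem}
In the setting of Theorem~\ref{crossed theorem}, the forgetful functor
$\Z(\C)\to\Z_\D(\C)$ lifts to an equivalence of braided fusion categories
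\[
\Z(\C)\xrightarrow{\sim}\Z_\D(\C)^G .
\]
\end{theorem}

\begin{proof}
An object $(Y,\gamma)$ of $\Z(\C)$ defines a constant family $Y_a=Y$,
$\sigma^a=\gamma$, which is equivariant with $u_h=\id$. This gives a strict
tensor functor $K:\Z(\C)\to\F^G$, whose composition with evaluation at $e$ is the
forgetful functor. By Remark~\ref{transport} it suffices to show that $K$ is a
braided equivalence.

For the constant families of $(Y,\gamma)$ and $(Y',\gamma')$, the $a$-component
of the braiding \eqref{equivariant braiding} is
$\bigoplus_g\gamma'_{Y^g_a}=\gamma'_Y$. So $K$ is braided. A morphism $(f_a)$
between constant families is equivariant exactly when all the $f_a$ are equal. So
$K$ is fully faithful.

Finally, let $(Y,\sigma,u)\in\F^G$, and write $u_{h,a}:Y_{ah}\to Y_a$ for the
components of $u_h$. Equation \eqref{u} gives $u_{ah,e}=u_{a,e}\circ u_{h,a}$.
Hence, after identifying each $Y_a$ with $Y_e$ by means of $u_{a,e}$, all the
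$u_{h,a}$ become identities. That $u_h:T_h(Y)\to Y$ is a morphism of families now
says that $\sigma^{ah}=\sigma^a$. The family is therefore constant, and
\eqref{mult} says that it comes from an object of $\Z(\C)$.
\end{proof}

\begin{remark}
Semisimplicity of $\C$ entered only through the choice of the $p_a$ and the
splitting of the $\pi_a$. The same proof gives a braided monoidal equivalence,
over any field, for a rigid $G$-graded category with split idempotents in which,
for every $a$, the unit is a retract of some $P_aQ_a$ with $P_a\in\C_a$ and
$Q_a\in\C_{a^{-1}}$.
\end{remark}

\subsection{Agreement with the original construction}
\label{comparison}

In \cite[Section 3.1]{GNN} the object $T_g(Y)$ is specified by an isomorphism of
$\D$-bimodule functors $XY\cong T_g(Y)X$, $X\in\C_g$. This isomorphism is the
crossed braiding. The constraints of the action are those for which (b) and (c)
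hold with arbitrary homogeneous objects of $\C$ in the first argument of $c$.

Our structure has these properties. For a central family $(Y,\sigma)$, consider
\[
\sigma^e_X:X\,E(Y)\to E(T_gY)\,X,\qquad X\in\C_g .
\]
Equation \eqref{mult}, with one of the two objects in $\D$, says that this is an
isomorphism of $\D$-bimodule functors. The extended forms of (b) and (c) are
\eqref{product} and \eqref{mult} for $a=e$.

These properties determine the structure. Suppose that $W\in\Z_\D(\C)$ and that
$\kappa_X:XY_e\to WX$, $X\in\C_g$, is another isomorphism of $\D$-bimodule
functors. Then $\phi_X:=\kappa_X\circ(\sigma^e_X)^{-1}$ is natural in $X$ and
satisfies $\phi_{XV}=\phi_XV$ for $V\in\D$. Put
$f:=Wp_g\circ\phi_{P_g}Q_g\circ Y_gi_g:Y_g\to W$. Since $Q_gX\in\D$, we have
\[
fX=Wp_gX\circ\phi_{P_gQ_gX}\circ Y_gi_gX=\phi_X .
\]
Tensoring with a non-zero object $X$ is faithful and reflects isomorphisms. So
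$f$ is an isomorphism, and it is the only morphism with
$\kappa_X=fX\circ\sigma^e_X$. It respects central structures because $\phi$ is
compatible with the left action of $\D$. By the same faithfulness, (b) and (c)
determine the constraints, and the isomorphisms $f$ are natural in $Y$ and
compatible with them. Hence Theorems~\ref{crossed theorem}
and~\ref{main theorem} concern the same braided $G$-crossed category as
\cite{GNN}.

\begin{thebibliography}{DGNO}

\bibitem[BGM]{BGM} E.~Bernaschini, C.~Galindo, and M.~Mombelli,
\emph{Group actions on $2$-categories}, arXiv:1702.02627.

\bibitem[CM]{CM} M.~Cohen and S.~Montgomery,
\emph{Group-graded rings, smash products, and group actions},
Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{On braided fusion categories I}, Selecta Math. \textbf{16} (2010), 1--119.

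\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc.,
2015.

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych, and V.~Ostrik,
\emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, and V.~Ostrik,
\emph{Fusion categories and homotopy theory}, with an appendix by E.~Meir,
Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem[GJS]{GJS} C.~Galindo, D.~Jaklitsch, and C.~Schweigert,
\emph{Equivariant Morita theory for graded tensor categories}, arXiv:2106.07440.

\bibitem[GNN]{GNN} S.~Gelaki, D.~Naidu, and D.~Nikshych,
\emph{Centers of graded fusion categories}, Algebra Number Theory \textbf{3}
(2009), 959--990; arXiv:0905.3117.

\bibitem[KZ]{KZ} L.~Kong and H.~Zheng,
\emph{The center functor is fully faithful}, arXiv:1507.00503.

\bibitem[\"OL]{OL} J.~\"Oinert and P.~Lundstr\"om,
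\emph{Miyashita action in strongly groupoid graded rings}, arXiv:1001.1459.

\bibitem[Tu]{Tu} V.~Turaev,
\emph{Homotopy field theory in dimension $3$ and crossed group-categories},
arXiv:math/0005291.

\bibitem[TV]{TV} V.~Turaev and A.~Virelizier,
\emph{On the graded center of graded categories}, J. Pure Appl. Algebra
\textbf{217} (2013), 1895--1941; arXiv:1208.5696.

\bibitem[X]{X} H.~Xu,
\emph{Centers of algebras in monoidal $2$-categories}, arXiv:2607.05228.

\end{thebibliography}

\end{document}
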